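# Exact uniform-in-submodel rates for least squares under marginal tail conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fit least squares on every set of at most $k$ out of $p$ covariates, without assuming a linear model. Suppose the individual variables are sub-Weibull of order $\alpha$, sparse linear combinations have bounded fourth moments, and sparse population eigenvalues are bounded below. Put $\ell=\log(ep/k)$. For independent observations, we show that the worst-case uniform estimation error has exact order
$$r=\sqrt{\frac{k\ell}{n}}+\frac{k\ell\log^{2/\alpha}(ek)+k\ell^{2/\alpha}}{n}$$
whenever $r\to0$, and that the error of the uniform linear representation has exact order $r^2$. This improves the second-order term of Kuchibhotla, Brown, Buja, George and Zhao by a factor of at least order $k$, and no logarithm in it can be removed. The same rates hold for functionally dependent observations with sufficiently fast polynomial decay.

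## 1. Setting and previous results

We observe $W_i=(X_i,Y_i)\in\mathbb R^{p+1}$ for $1\le i\le n$. Put
$$\hat\Sigma=\frac1n\sum_iX_iX_i^\top,\qquad \hat\Gamma=\frac1n\sum_iX_iY_i,\qquad \Sigma=\mathbb E\hat\Sigma,\qquad\Gamma=\mathbb E\hat\Gamma .$$
A subscript $M\subset\{1,\dots,p\}$ denotes a subvector or principal submatrix. Define
$$\hat\beta_M=\hat\Sigma_M^{-1}\hat\Gamma_M,\qquad \beta_M=\Sigma_M^{-1}\Gamma_M,\qquad g_M=\frac1n\sum_iX_{i,M}(Y_i-X_{i,M}^\top\beta_M).$$
We study the uniform estimation error and the uniform linear representation error,
$$\mathcal E=\max_{|M|\le k}\|\hat\beta_M-\beta_M\|_2,\qquad \mathcal R=\max_{|M|\le k}\|\hat\beta_M-\beta_M-\Sigma_M^{-1}g_M\|_2 .$$
Both are set to $\infty$ if some $\hat\Sigma_M$ is singular. Let $\Lambda=\min_{|M|\le k}\lambda_{\min}(\Sigma_M)$.

Fix $\alpha\in(0,\infty]$. Write $\|\xi\|_{\psi_\alpha}=\inf\{K:\mathbb E\exp(|\xi/K|^\alpha)\le2\}$, with $\psi_\infty=L_\infty$ and $1/\infty=0$. Let $\Theta_k$ be the set of vectors with Euclidean norm at most one and at most $k$ nonzero entries.

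For $0<K\le\sigma$, random vectors $W_1,\dots,W_n\in\mathbb R^d$ satisfy **condition $A_k(K,\sigma)$** if
$$\max_{i,j}\|W_{ij}\|_{\psi_\alpha}\le K,\qquad \sup_{\theta\in\Theta_k}\frac1n\sum_i\mathbb E(\theta^\top W_i)^4\le\sigma^4 .$$
Their sparse Gram error is
$$\Delta_k(W)=\sup_{\theta\in\Theta_k}\Big|\frac1n\sum_i\big\{(\theta^\top W_i)^2-\mathbb E(\theta^\top W_i)^2\big\}\Big|.$$
Unless stated otherwise, $\ell=\log(ep/k)$. Throughout,
$$s=k\ell,\qquad D=k\ell\log^{2/\alpha}(ek)+k\ell^{2/\alpha},\qquad r=\sqrt{s/n}+D/n. \tag{1}$$
Positive constants $c,C$ depend only on $\alpha$, and also on $\nu$ in the dependent case.

### Previous results

**Uniform-in-submodel bounds.** For independent data with $K$ and $1/\Lambda$ bounded, Kuchibhotla, Brown, Buja, George and Zhao [1, Theorems 5 and 6] bound $\mathcal E$ by the rate
$$\sqrt{\frac{\Upsilon s}{n}}+\frac{k(\log n)^{2/\alpha}s^{\max(1,2/\alpha)}}{n}, \tag{2}$$
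and $\mathcal R$ by its square; see also [2]. Here $\Upsilon$ bounds the average variances of $(\theta^\top X_i)^2$ and $\theta^\top X_iY_i$ over $\Theta_k$.

For sub-Gaussian coordinates and $\Upsilon\asymp1$, the first term dominates only when $n\gtrsim k^3$. Their Gram matrix bound for dependent data [1, Theorem 8] needs $n\gtrsim k^4$. They remove the leading factor $k$ from the second term of (2) if *all* linear combinations are $\psi_\alpha$. They conjecture that the rates $\sqrt{s/n}$ and $s/n$ are optimal.

**Bounded covariates.** Chaining gives Gram errors of order $\sqrt{k\,\mathrm{polylog}(np)/n}$ [3, 4]. Van de Geer [5] applied bounds of this type to misspecified least squares over submodels. These bounds lose logarithms in the leading term.

The strongest result in this line that I know is due to Burstein, Iosevich and Krause [6]. For rows sampled from a flat orthogonal matrix, they obtain $\Delta_k\le\varepsilon$ when $n\gtrsim\varepsilon^{-5}s\log(2k/\varepsilon)$. They remark that $\varepsilon^{-5}$ can be reduced to $\varepsilon^{-2}\log(2/\varepsilon)$. They assume no fourth-moment bound, and in that generality the factor $\log k$ is necessary [7].

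**Bounds without extra logarithms.** The Gram rate $\sqrt{s/n}$ is classical for jointly sub-Gaussian vectors [8]. In the non-sparse case, Tikhomirov [9] proved it under moments of order greater than four and a bound on the Euclidean norm. For independent exponential entries, $k\ell^2$ rows are necessary for restricted isometry [10].

## 2. New results

**Theorem 1 (Gram matrices).** Let $W_1,\dots,W_n\in\mathbb R^d$ be independent and satisfy $A_k(K,\sigma)$, where $1\le k\le d$. Take any $\ell\ge\log(ed/k)$ and define $s,D$ by (1). With probability at least $1-5e^{-\ell}$,
$$\Delta_k(W)\le C\Big[\sigma^2\Big(\sqrt{\frac sn}+\frac sn\Big)+K^2\frac Dn\Big].$$
The same bound holds for $\mathbb E\Delta_k(W)$.

For example, suppose the rows are independent and each consists of four-wise independent uniform signs. Then restricted isometry with constant $\varepsilon<1$ holds with $O(\varepsilon^{-2}k\log(ed/k))$ rows, as it does for Gaussian matrices.

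**Theorem 2 (exact least squares rates).**

(a) Suppose the observations are independent and satisfy $A_{k+1}(K,\sigma)$, with $\sigma$ and $1/\Lambda$ bounded. If $r\to0$, then
$$\mathcal E=O_P(r),\qquad \mathcal R=O_P(r^2).$$

(b) For all $n\ge C$ and $2\le k\le p$, there are i.i.d. observations satisfying $A_{k+1}(C,C)$ and $\Lambda\ge1/2$ for which
$$\mathbb P\big(\mathcal E\ge c\min(r,1),\ \ \mathcal R\ge c\min(r,1)^2\big)\ge c .$$

Thus, over this class and for $k\ge2$, the following conditions are necessary and sufficient.

| Property | Condition |
|---|---|
| Uniform consistency, $\mathcal E=o_P(1)$ | $D=o(n)$ |
| $\mathcal E=O_P(\sqrt{s/n})$ and $\mathcal R=O_P(s/n)$, given $s=o(n)$ | $D^2=O(ns)$ |
| Uniform asymptotic linearity, $\sqrt n\,\mathcal R=o_P(1)$ | $s=o(n^{1/2})$ and $k\ell^{2/\alpha}=o(n^{3/4})$ |

The consistency threshold is $k\log(ep/k)$ for bounded variables and $k\log(ek)\log(ep/k)$ for marginally sub-Gaussian ones. Part (b) also confirms, for the least squares estimator, the optimality conjectured in [1].

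For dependent data, let $W_i$ be a function of independent innovations $(\dots,\varepsilon_{i-1},\varepsilon_i)$. Stationarity is not required. Put $W_i^{(m)}=\mathbb E[W_i\mid\varepsilon_{i-m+1},\dots,\varepsilon_i]$ and
$$\|U\|_*=\max\Big\{\max_j\sup_{q\ge2}q^{-1/\alpha}\|U_j\|_{L_q},\ \sup_{\theta\in\Theta_{k+1}}\|\theta^\top U\|_{L_4}\Big\}.$$
The first entry is equivalent to $\max_j\|U_j\|_{\psi_\alpha}$.

**Theorem 3 (dependent data).** Suppose that, for some $\nu>1/2$ with $\nu\ne1$,
$$\|W_i\|_*\le\sigma,\qquad\|W_i-W_i^{(m)}\|_*\le\sigma m^{-\nu}\qquad(i\le n,\ m\ge1). \tag{3}$$
Put $r_\nu=\sqrt{s/n}+(D/n)^{\min(\nu,1)}$. If $D\le n$, then $\mathbb E\Delta_{k+1}(W)\le C\sigma^2r_\nu$. If $\sigma$ and $1/\Lambda$ are bounded and $D=o(n)$, then
$$\mathcal E=O_P(r_\nu),\qquad\mathcal R=O_P(r_\nu^2).$$

For $\nu=1$, use any exponent in $(1/2,1)$. By Theorem 2(b), the rates are exact for $\nu>1$, and the consistency threshold is exact for every $\nu>1/2$.

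### Comparison with the hypotheses of [1]

**Independent data.** For i.i.d. data, boundedness of $\sigma$ follows from boundedness of $K$, $\Upsilon$ and $1/\Lambda$, so it is not an additional assumption. This is clear for $k=1$.

For $k\ge2$, take orthonormal eigenvectors $\theta,\eta$ of $\Sigma_M$ with $|M|=k$, where $\theta$ has the top eigenvalue $\lambda$. Put $a=\theta^\top X_M$ and $b=\eta^\top X_M$. Then $\mathbb Eab=0$, and polarization gives $\operatorname{Var}(ab)\le\Upsilon$. Hence
$$\lambda\Lambda\le\mathbb Ea^2\,\mathbb Eb^2=\operatorname{Var}(ab)-\operatorname{Cov}(a^2,b^2)\le2\Upsilon .$$
So $\mathbb E(\theta^\top X)^4\le\Upsilon+(2\Upsilon/\Lambda)^2$ throughout $\Theta_k$.

**Dependent data.** Let $W_{i,h}$ be $W_i$ with $\varepsilon_{i-h}$ resampled. The functional dependence coefficients are $\delta_{h,q}(\theta)=\max_i\|\theta^\top(W_i-W_{i,h})\|_{L_q}$. The martingale differences $W_i^{(h+1)}-W_i^{(h)}$ are conditional expectations of $W_i-W_{i,h}$. Therefore
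$$\|\theta^\top(W_i-W_i^{(m)})\|_{L_q}\le\sum_{h\ge m}\delta_{h,q}(\theta)\qquad(m\ge0).$$
Thus assumption (DEP) of [1] implies (3) with the same $\alpha$ and $\nu$, provided the sparse means and $L_4$ dependence norms that define their $\Upsilon$ are bounded.

Burkholder's inequality also gives the bound $C\sqrt q\,(\sum_{h\ge m}\delta_{h,q}^2)^{1/2}$. So if the coefficients decay lag by lag like $h^{-1-\nu_0}$, for any $\nu_0>0$, then (3) holds with $\nu=\nu_0+1/2$ and with $1/\alpha$ increased by $1/2$.

**What is not covered.** For non-identically distributed data, such as fixed designs, bounded $\sigma$ can be stronger than bounded $\Upsilon$. I do not treat (DEP) with $\nu\le1/2$ in the absence of lag-by-lag decay. I do not claim that the term $(D/n)^\nu$ is sharp for $\nu<1$.

## 3. The energy of large values

The following lemma is the main step.

**Lemma 4.** Let $Z_1,\dots,Z_n\in\mathbb R^d$ be independent. Let $B\ge\tau\ge e$, $a\ge1$, $1\le k\le d$ and $\ell\ge\log(ed/k)$. Assume
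$$|Z_{ij}|\le B,\qquad \sup_{\theta\in\Theta_k}\sum_i\mathbb E(\theta^\top Z_i)^4\le an,\qquad\max_j\sum_i\mathbb EZ_{ij}^{16}\le an .$$
Then, with probability at least $1-2e^{-\ell}$,
$$\sup_{\theta\in\Theta_k}\sum_i(\theta^\top Z_i)^2\,\mathbf 1\{|\theta^\top Z_i|>\tau\}\le C\Big(\frac{an}{\tau^2}+B^2k\ell\Big).$$

The proof runs entropic descent through decreasing amplitude levels and charges all corrections to one potential. That mechanism is due to Burstein, Iosevich and Krause [6]. Three further ingredients remove the remaining logarithms.

- The iterates are constrained in $\ell_2$, so they inherit the fourth-moment bound.
- An iterate is independent of the observations not used to build it, as in sample compression [11]. This gives a Poisson tail whose logarithmic gain offsets the cost of describing the iterate.
- At low levels, where that gain is small, we take longer steps.

**Proof.**

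*Step 1: the potential.* Put $\bar Z_i=(Z_i,-Z_i)\in\mathbb R^{2d}$. Let $\mathcal Q$ be the convex set of probability vectors $w=(w^+,w^-)\in\mathbb R^{2d}$ with $\|w\|_2\le2/\sqrt k$. It contains the uniform vector $w^0$. By Jensen's inequality, the relative entropy $H(w)=\mathrm{KL}(w\|w^0)$ satisfies
$$0\le H(w)\le\log(2d\|w\|_2^2)\le\log(8d/k)\le3\ell\qquad(w\in\mathcal Q). \tag{4}$$

Define
$$\Phi(z)=\max_{w\in\mathcal Q}\{\langle w,z\rangle-H(w)\},$$
so that $\Phi(0)=0$. The maximizer $w(z)$ is unique and continuous in $z$. Its entries are positive, because $x\log x$ has slope $-\infty$ at zero and $w^0\in\mathcal Q$.

First-order optimality gives, for every $w\in\mathcal Q$,
$$\langle w,z\rangle-H(w)\le\Phi(z)-\mathrm{KL}(w\|w(z)).$$
Add $\langle w,y\rangle$ and apply the Gibbs variational inequality to obtain
$$\Phi(z+y)\le\Phi(z)+\log\sum_jw_j(z)e^{y_j}. \tag{5}$$

For $w\in\mathcal Q$, the vector $\eta=\sqrt k(w^+-w^-)$ has $\|\eta\|_1\le\sqrt k$ and $\|\eta\|_2\le2$. Split its entries, in decreasing order of magnitude, into blocks of size $k$. The Euclidean norms of the blocks sum to at most $\|\eta\|_2+\|\eta\|_1/\sqrt k\le3$. Minkowski's inequality therefore gives
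$$\sum_i\mathbb E\big(\sqrt k\langle w,\bar Z_i\rangle\big)^4\le81an. \tag{6}$$

*Step 2: levels and flags.* Let $u_t=2^t\tau$ for $0\le t\le T$, where $T$ is the largest integer with $u_T\le B\sqrt k$. Put
$$A_t=\begin{cases}\frac12\log\tau,&u_t\le\tau^2,\\ \frac14,&u_t>\tau^2,\end{cases}\qquad \delta_t=\frac{u_t}{\sqrt k},\qquad\lambda_t=\frac{A_t\delta_t}{B^2}.$$
If $u_t>\tau^2$, then $u_t<4^t$. So in both cases
$$A_t\ge\tfrac14,\qquad\log u_t\le8(t+1)A_t. \tag{7}$$

Say that $w$ *flags* $i$ at level $t$ if
$$\log\sum_jw_j\exp(\lambda_t\bar Z_{ij})>\lambda_t\delta_t/2 .$$
We claim that every fixed $w\in\mathcal Q$ satisfies
$$\sum_i\mathbb P(w\text{ flags }i\text{ at level }t)\le\mu_t:=(12^4+1)\,an\,u_t^{-4}. \tag{8}$$

Indeed, $|\lambda_t\bar Z_{ij}|\le A_t$, and $e^x\le1+x+e^{A_t}x^2/2$ for $|x|\le A_t$. So a flag implies
$$\langle w,\bar Z_i\rangle>\frac{\delta_t}4\qquad\text{or}\qquad\sum_jw_j\bar Z_{ij}^2>\frac{B^2}{2A_te^{A_t}}.$$
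By (6), the probabilities of the first event sum to at most $12^4anu_t^{-4}$.

If $u_t>\tau^2$, the second event is impossible, since $2A_te^{A_t}<1$. Otherwise $2A_te^{A_t}=\sqrt\tau\log\tau\le\tau$, so its threshold is at least $\tau$. By Jensen's and Markov's inequalities, its probabilities then sum to at most
$$\tau^{-8}\sum_jw_j\sum_i\mathbb E\bar Z_{ij}^{16}\le an\tau^{-8}\le anu_t^{-4}.$$
This proves (8).

*Step 3: a union bound over records.* A *level-$t$ record* is an array $h=(h_{vi})_{t\le v\le T,\ i\le n}$ of nonnegative integers. It *uses* $i$ if $h_{vi}>0$ for some $v$. Write
$$m_v=\sum_ih_{vi},\qquad z(h)=\sum_{v,i}h_{vi}\lambda_v\bar Z_i .$$
Let $F_t(h)$ be the number of unused indices that $w(z(h))$ flags at level $t$.

Fix $h$ and condition on the observations it uses. Then $w(z(h))$ is fixed, and the other observations remain independent with their original laws. By (8), for every $\rho\ge1$,
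$$\mathbb E\rho^{F_t(h)}\le e^{\rho\mu_t}.$$

Give the level-$t$ records the product geometric law
$$\pi_t(h)=\prod_{v,i}(1-u_v^{-4})\,u_v^{-4h_{vi}}.$$
It satisfies
$$\log\frac1{\pi_t(h)}\le4\sum_{v\ge t}m_v\log u_v+3nu_t^{-4}.$$
Apply Markov's inequality with $\rho=2^{t+1}$. Outside an event of probability at most $\pi_t(h)e^{-\ell-(T-t)}$,
$$(t+1)(\log2)F_t(h)\le2^{t+1}\mu_t+\log\frac1{\pi_t(h)}+\ell+T-t .$$
Sum these probabilities over $h$ and $t$. With probability at least $1-2e^{-\ell}$, all records at all levels satisfy
$$F_t(h)\le C\Big[\frac{2^tan}{u_t^4}+\frac1{t+1}\sum_{v\ge t}m_v\log u_v+\ell+T-t\Big]. \tag{9}$$
The rest of the proof is deterministic on this event.

*Step 4: descent.* Fix $\theta\in\Theta_k$, with positive and negative parts $\theta_+,\theta_-$. Set
$$w^*=k^{-1/2}(\theta_+,\theta_-)+(1-\|\theta\|_1/\sqrt k)\,w^0 .$$
Then $w^*\in\mathcal Q$ and $\langle w^*,\bar Z_i\rangle=\theta^\top Z_i/\sqrt k$.

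Start with $h=0$ and process the levels in the order $T,T-1,\dots,0$. At level $t$, as long as some $i$ has $\theta^\top Z_i>u_t$ and is not flagged by $w(z(h))$ at that level, increase $h_{ti}$ by one.

By (5), each such step decreases $\Phi(z(h))-\langle w^*,z(h)\rangle$ by at least
$$\frac{\lambda_t\delta_t}2=\frac{A_tu_t^2}{2kB^2}.$$
This quantity starts at zero and is always at least $-3\ell$, by (4). So the procedure terminates, and its step counts satisfy
$$\sum_tA_tm_tu_t^2\le6B^2k\ell. \tag{10}$$

Let $h^{(t)}$ be the level-$t$ record obtained when level $t$ ends. At that moment, every $i$ with $\theta^\top Z_i>u_t$ is flagged. Hence
$$N_t:=\#\{i:\theta^\top Z_i>u_t\}\le\sum_{v\ge t}m_v+F_t(h^{(t)}). \tag{11}$$

*Step 5: summation.* Geometric summation gives
$$\sum_{t\le v}u_t^2\le Cu_v^2,\qquad\sum_{t\le v}\frac{u_t^2}{t+1}\le\frac{Cu_v^2}{v+1},\qquad\sum_{t\le T}u_t^2(\ell+T-t)\le CB^2k\ell .$$
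Combining these with (9) and (11), and then using (7) and (10),
$$\sum_tu_t^2N_t\le C\Big[\frac{an}{\tau^2}+B^2k\ell+\sum_vm_vu_v^2\Big(1+\frac{\log u_v}{v+1}\Big)\Big]\le C\Big(\frac{an}{\tau^2}+B^2k\ell\Big).$$
Since $|\theta^\top Z_i|\le B\sqrt k<2u_T$,
$$\sum_i(\theta^\top Z_i)^2\mathbf 1\{\theta^\top Z_i>\tau\}\le4\sum_tu_t^2N_t .$$
Applying the same bound to $-\theta$ finishes the proof. ∎

## 4. Proof of Theorem 1

Rescale so that $\sigma=1$ and $K\le1$. Put $\tau=e\max\{1,(n/s)^{1/4}\}$ and $\gamma=\max(1,2/\alpha)$. We separate small and large values of $\theta^\top W_i$, a device going back to Bourgain [12].

*Step 1: coordinate truncation.* If $\alpha=\infty$, take $B=\tau$, $Z=W$ and $V=0$, and go to Step 3. Otherwise put
$$L=\log(ek\tau^4),\qquad B=\tau+K(4L)^{1/\alpha},\qquad Z_{ij}=W_{ij}\mathbf 1\{|W_{ij}|\le B\},\qquad V=W-Z .$$
The $\psi_\alpha$ bound gives
$$\mathbb E\big[\exp(\tfrac12|W_{ij}/K|^\alpha)\,\mathbf 1\{|W_{ij}|>B\}\big]\le2e^{-2L}. \tag{12}$$
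Thus $\mathbb EV_{ij}^4\le Ce^{-2L}\le Ck^{-2}$. For $\theta\in\Theta_k$, it follows that
$$\|\theta^\top V_i\|_{L_4}\le\sqrt k\max_j\|V_{ij}\|_{L_4}\le C.$$
Also $\mathbb EZ_{ij}^{16}\le C$. So $Z$ satisfies the hypotheses of Lemma 4 with $a=C$.

*Step 2: the discarded entries.* Let $S_j=\frac12\sum_i|V_{ij}/K|^\alpha$. Since $ne^{-2L}\le n/(k\tau^4)\le\ell$, independence and (12) give $\mathbb Ee^{S_j}\le e^{2\ell}$. Therefore $\mathbb P(S_j>4\ell+x)\le e^{-2\ell-x}$, and
$$\mathbb E\sum_{j\le d}(S_j-4\ell)_+^\gamma\le Cde^{-2\ell}\le Cke^{-\ell}.$$
By Markov's inequality, with probability at least $1-e^{-\ell}$ we have $\sum_{j\in M}S_j^\gamma\le Ck\ell^\gamma$ for every $|M|\le k$.

Moreover, $\sum_iV_{ij}^2\le K^2(2S_j)^\gamma$. For $\alpha\le2$, this is the inequality $\|\cdot\|_2\le\|\cdot\|_\alpha$. For $\alpha>2$, it holds because every nonzero $|V_{ij}|$ exceeds $K$. On the event just described, Cauchy–Schwarz gives
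$$\sup_{\theta\in\Theta_k}\sum_i(\theta^\top V_i)^2\le CK^2k\ell^\gamma. \tag{13}$$

*Step 3: large values.* If $x=z+v$, then $x^2\mathbf 1\{|x|>2\tau\}\le4z^2\mathbf 1\{|z|>\tau\}+4v^2$. By Lemma 4 and (13), with probability at least $1-3e^{-\ell}$,
$$\sup_{\theta\in\Theta_k}\sum_i(\theta^\top W_i)^2\mathbf 1\{|\theta^\top W_i|>2\tau\}\le C\Big(\frac n{\tau^2}+B^2s+K^2k\ell^\gamma\Big).$$
For each fixed $\theta$, the expectation of the sum is at most $n/(4\tau^2)$, by the fourth-moment bound.

*Step 4: small values.* Choose a $1/4$-net of the unit sphere on each support of size $k$. The union $\mathcal N$ has at most $\binom dk9^k\le e^{4s}$ points. The supremum defining $\Delta_k$ is at most twice the maximum over $\mathcal N$ [8, Lemmas 5.2 and 5.4].

For $\theta\in\mathcal N$, the variables $(\theta^\top W_i)^2\mathbf 1\{|\theta^\top W_i|\le2\tau\}$ are bounded by $4\tau^2$, and their variances sum to at most $n$. Bernstein's inequality and a union bound show that all their centered sums have absolute value at most $C(\sqrt{ns}+\tau^2s)$, with probability at least $1-2e^{-s}$.

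*Conclusion.* With probability at least $1-5e^{-\ell}$,
$$n\Delta_k\le C\big(\sqrt{ns}+\tau^2s+n/\tau^2+B^2s+K^2k\ell^\gamma\big).$$
The tail bound follows from
$$\tau^2s+n/\tau^2\le C(\sqrt{ns}+s),\qquad B^2\le C\big(\tau^2+K^2\log^{2/\alpha}(ek)\big),\qquad k\ell^\gamma\le D.$$
Replacing $\ell$ by $\ell+x$ multiplies the bound by at most $(1+x)^\gamma$ and leaves failure probability at most $5e^{-x}$. Integration gives the bound in expectation. ∎

## 5. Proof of Theorem 2(a)

This is the deterministic reduction of [1]. Write $\Delta=\Delta_{k+1}(W)$ and $\kappa=(1+\sigma^2/\Lambda)^{1/2}$. Since $\beta_M^\top\Sigma_M\beta_M\le n^{-1}\sum_i\mathbb EY_i^2\le\sigma^2$, the vector $(-\beta_M,1)$ has norm at most $\kappa$.

Apply the centered Gram matrix of $(X_{i,M},Y_i)$ to this vector. The result has $g_M$ as a subvector, so $\|g_M\|_2\le\kappa\Delta$. Also,
$$\hat\beta_M-\beta_M=\hat\Sigma_M^{-1}g_M,\qquad \hat\beta_M-\beta_M-\Sigma_M^{-1}g_M=-\Sigma_M^{-1}(\hat\Sigma_M-\Sigma_M)\hat\Sigma_M^{-1}g_M. \tag{14}$$
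Hence, whenever $\Delta\le\Lambda/2$,
$$\mathcal E\le2\kappa\,\Delta/\Lambda,\qquad\mathcal R\le2\kappa\,(\Delta/\Lambda)^2. \tag{15}$$
Since $(p+1)/(k+1)\le p/k$ and $s\le D$, Theorem 1 gives $\mathbb E\Delta\le C\sigma^2r$. The result follows from Markov's inequality. ∎

Combining (15) with the tail bound of Theorem 1 gives a finite-sample version, in which $K$, $\sigma$ and $\Lambda$ may vary freely.

## 6. Proof of Theorem 2(b)

We use two standard facts.

- **(F1)** A binomial variable with mean $\mu$ is at least $\lfloor\mu\rfloor$ with probability at least $1/2$ [13]. By the Paley–Zygmund inequality, it is at least $\mu/2$ with probability at least $\mu/(4+4\mu)$.
- **(F2)** A linear combination $S$ of independent uniform signs satisfies $\mathbb P(S\ge\frac12\|S\|_{L_2})\ge3/32>e^{-3}$. This follows from Paley–Zygmund, symmetry, and $\mathbb ES^4\le3(\mathbb ES^2)^2$.

### Reduction to small $r$

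It suffices to treat $r\le r_0$, for a small constant $r_0$ depending on $\alpha$.

Indeed, if $r>r_0$, decrease the dimension one unit at a time to $p'$, using sparsity $\min(k,p')$. Each step changes the rate by a bounded factor. At $p'=2$ the rate is $O(n^{-1/2})$. So for $n\ge C$, some $p'$ has rate in $[cr_0,r_0]$. Use the example for that dimension and append independent uniform signs as further covariates. This preserves the hypotheses and cannot decrease $\mathcal E$ or $\mathcal R$.

From now on $r\le r_0$, and in particular $n\ge s/r_0^2$.

### A family of examples

Let $Y_i$ be Bernoulli$(1/2)$. Let $G_i$ be a scalar with $G_i=0$ when $Y_i=1$, and $G_i\ge1$ when $Y_i=0$. Independently, let $\xi_i\in\mathbb R^p$ have i.i.d. symmetric entries with $|\xi_{ij}|\ge1$. The triples $(Y_i,G_i,\xi_i)$ are i.i.d. For an integer $m\in[k/3,k]$, put
$$X_i=G_i\xi_i+Y_i\mathbf 1/\sqrt m ,$$
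where $\mathbf 1$ is the all-ones vector. There are three cases.

**Case A: $D\le\sqrt{ns}$.** Take $m=k$, $G_i=1-Y_i$, and uniform signs $\xi_{ij}$.

**Case B: $D>\sqrt{ns}$ and $k\ell\log^{2/\alpha}(ek)\ge D/2$.** Take $m=\lfloor k/2\rfloor$, $b=\log^{1/\alpha}(ek)$, and uniform signs $\xi_{ij}$. Given $Y_i=0$, let $G_i=b$ with probability $1/k$, and $G_i=1$ otherwise.

**Case C: $D>\sqrt{ns}$ and $k\ell^{2/\alpha}>D/2$.** Take $m=k$, $b=\ell^{1/\alpha}$ and $G_i=1-Y_i$. Let $\xi_{ij}$ take each of the values $\pm b$ with probability $k/p$, and be a uniform sign otherwise.

In Cases B and C, $D/s>\sqrt{n/s}\ge1/r_0$. For small $r_0$, this forces $\alpha<\infty$. It also makes $k$ as large as we wish in Case B, and $p/k$ as large as we wish in Case C. So the laws are well defined, and $D/\sqrt n>\sqrt s$ is as large as we wish.

The coordinates are bounded in Case A, and satisfy $\mathbb E\exp(|X_{ij}|^\alpha)\le3e$ in Cases B and C. For $\theta\in\Theta_{k+1}$, we have $\mathbb E(\theta^\top\xi_i)^4\le3\mathbb E\xi_{11}^4\le C$ and $|\theta^\top\mathbf 1|/\sqrt m\le C$. Also $\mathbb EG_i^4\le C$. Thus $A_{k+1}(C,C)$ holds.

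Define
$$\omega=\mathbb E\xi_{11}^2,\qquad\gamma=\omega\,\mathbb EG_1^2\in[\tfrac12,C],\qquad\zeta=\bar Y-\tfrac12,\qquad H=\frac1n\sum_iG_i^2\xi_i\xi_i^\top-\gamma I .$$
Then $\Sigma=\gamma I+\mathbf 1\mathbf 1^\top/(2m)$, so $\Lambda\ge1/2$. For $|M|=m$, let $v=\mathbf 1_M/\sqrt m$. Since $G_iY_i=0$,
$$\Gamma_M=\frac v2,\qquad\beta_M=\frac v{2\gamma+1},\qquad\hat\Gamma_M-\Gamma_M=\zeta v,\qquad\hat\Sigma_M-\Sigma_M=H_M+\zeta vv^\top. \tag{16}$$

**Claim.** There is $c_1>0$ such that, for all sufficiently small $r_0$, and conditionally on any $(Y_i)$ with $|\zeta|\le n^{-1/2}$,
$$\mathbb P\Big(\max_{|M|=m}\|H_Mv\|_2\ge c_1r\Big)\ge c_1 .$$

In proving the claim, all probabilities are conditional on $(Y_i)$. Call row $i$ *active* if $Y_i=0$. There are at least $n/4$ active rows.

### Proof of the claim in Case A

Let $J=\{1,\dots,\lfloor k/2\rfloor\}$, and put
$$a_i=k^{-1/2}\sum_{j\in J}\xi_{ij},\qquad T_j=\sum_{i\text{ active}}a_i\xi_{ij}\quad(j\notin J).$$
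By (F2) and (F1), with probability at least $1/2$, at least $cn$ active rows have $a_i\ge1/4$. Condition on such a realization of the columns in $J$.

Partition the active rows into $L=\lceil\ell/3\rceil$ groups, each with $\sum a_i^2\ge cn/L$. This is possible because $n\ge\ell/r_0^2$. Applying (F2) in each group gives
$$\mathbb P(T_j\ge c\sqrt{n\ell})\ge e^{-3L}\ge\frac k{e^4p}.$$
These events are independent over the at least $p/2$ indices $j\notin J$. By (F1), with probability at least $c$, at least $ck$ of them occur. Thus, with probability at least $c$, some $J'\subset J^c$ of size $\lceil k/2\rceil$ has $\|T_{J'}\|_2\ge c\sqrt{ns}$.

For $M=J\cup J'$,
$$(H_Mv)_{J'}=T_{J'}/n+H_{J'}v_{J'} .$$
Negating all columns of $\xi$ in $J$ preserves its law, negates the first term, and fixes the second. Since $\max_\pm\|y\pm x\|_2\ge\|x\|_2$, we obtain $\max_M\|H_Mv\|_2\ge c\sqrt{s/n}$ with at least half the preceding probability. In this case $r\le2\sqrt{s/n}$, so the claim follows.

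### Proof of the claim in Cases B and C

We select a set $I$ of rows and a set $M$ of $m$ columns such that $G_i\xi_{ij}=b$ on $I\times M$.

In Case B, put $L=\lfloor\log_2(2p/k)\rfloor\in[\ell/2,2\ell]$. Let $I$ be the first $L$ rows with $G_i=b$. The expected number of such rows is at least $n/(4k)\ge L$. Let $M$ be the first $m$ columns whose signs are all positive on $I$. The expected number of such columns is $p2^{-L}\ge m$.

In Case C, let $I$ consist of the first active row. Let $M$ be the first $m$ columns in which that row equals $b$. The expected number of such columns is $k=m$.

By (F1), the selection succeeds with probability at least $1/4$ in either case. When it does,
$$nv^\top H_Mv=\sum_{i\in I}G_i^2\{(v^\top\xi_{i,M})^2-\omega\}+\sum_{i\notin I}G_i^2\{(v^\top\xi_{i,M})^2-\omega\}+\omega\sum_i(G_i^2-\gamma/\omega).$$
The first sum equals $Lb^2(m-1)$ in Case B and $kb^2-\omega$ in Case C. Both are at least $cD$.

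Given $(G_i)$ and the rows in $I$, the second sum has independent centered terms and variance at most $C\sum_iG_i^4$. The last term has mean $-2\gamma n\zeta=O(\sqrt n)$ and variance $O(n)$. By Chebyshev's inequality, with probability at least $1/8$ the selection succeeds and
$$nv^\top H_Mv\ge cD-C\sqrt n\ge cD/2 .$$
Here $r\le2D/n$, so the claim follows.

### From the claim to the theorem

Fix a small constant $\eta\in(0,1)$, depending on $c_1$. By the central limit theorem, $\mathbb P(|\zeta|\le\eta/\sqrt n)\ge c_2>0$ once $r_0$ is small. By Theorem 1, decreasing $r_0$ further gives
$$\mathbb P(\Delta_{k+1}(W)>1/4)\le Cr_0\le c_1c_2/2 .$$
So with probability at least $c_1c_2/2$, the following hold together for some $M$ of size $m$:

- $\|H_Mv\|_2\ge c_1r$;
- $|\zeta|\le\eta r$;
- the eigenvalues of $\hat\Sigma_M$ lie in $[1/4,C]$.

By (16),
$$g_M=\zeta v-(\hat\Sigma_M-\Sigma_M)\beta_M=\frac{2\gamma\zeta v-H_Mv}{2\gamma+1}.$$
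For small $\eta$, this gives $\|g_M\|_2\ge cr$, with $c$ independent of $\eta$. Then (14) gives $\mathcal E\ge cr$.

Let $\rho_M=\hat\beta_M-\beta_M-\Sigma_M^{-1}g_M$. By (14) and the last display,
$$\Gamma_M^\top\rho_M=(g_M-\zeta v)^\top\hat\Sigma_M^{-1}g_M\ge\|g_M\|_2^2/C-4\eta r\|g_M\|_2\ge cr^2,$$
again for small $\eta$. Since $\|\Gamma_M\|_2=1/2$, we conclude that $\mathcal R\ge cr^2$. ∎

## 7. Proof of Theorem 3

We use dyadic finite-memory approximation, as in [1, Appendix B], but apply it to the vectors themselves. Rescale so that $\sigma=1$. Write $\Delta=\Delta_{k+1}$ and $x=D/n\le1$.

*Step 1: finite memory.* Suppose $U_i$ depends only on $\varepsilon_{i-m+1},\dots,\varepsilon_i$, and $\|U_i\|_*\le C$. Within each residue class modulo $m$, the $U_i$ are independent. Apply Theorem 1 to each nonempty class. If the class sizes are $n_1,\dots,n_m$, then
$$\mathbb E\Delta(U)\le\frac Cn\sum_{j\le m}(\sqrt{n_js}+D)\le C\big(\sqrt{ms/n}+mx\big). \tag{17}$$
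Define the norm
$$N(U)=\Big(\mathbb E\sup_{\theta\in\Theta_{k+1}}\frac1n\sum_i(\theta^\top U_i)^2\Big)^{1/2}.$$
Since $N(U)^2\le C+\mathbb E\Delta(U)$ and $s\le D$, we also have
$$N(U)\le C\sqrt{1+mx}. \tag{18}$$

For $m=2,4,8,\dots$, put
$$U^{(m)}=W^{(m)}+W^{(m/2)},\qquad V^{(m)}=m^\nu\big(W^{(m)}-W^{(m/2)}\big).$$
By (3), the bounds (17) and (18) apply to $W^{(m)}$, $V^{(m)}$ and $U^{(m)}\pm V^{(m)}$. They also apply to $W^{(1)}$ with $m=1$.

*Step 2: short lags.* Let $m_0$ be the power of two with $1/(2x)<m_0\le1/x$. Polarization gives
$$(\theta^\top W_i^{(m)})^2-(\theta^\top W_i^{(m/2)})^2=\frac{m^{-\nu}}4\Big[\big(\theta^\top(U_i^{(m)}+V_i^{(m)})\big)^2-\big(\theta^\top(U_i^{(m)}-V_i^{(m)})\big)^2\Big].$$
Telescope from $W^{(1)}$ and apply (17). Summing over powers of two, and using $\nu>1/2$ and $\nu\ne1$,
$$\mathbb E\Delta(W^{(m_0)})\le C\sum_{m\le m_0}\big(m^{1/2-\nu}\sqrt{s/n}+m^{1-\nu}x\big)\le Cr_\nu .$$

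*Step 3: long lags.* Since $W^{(m)}\to W$ in $L_2$, (18) gives
$$N(W-W^{(m_0)})\le\sum_{m>m_0}m^{-\nu}N(V^{(m)})\le C\sqrt x\sum_{m>m_0}m^{1/2-\nu}\le Cx^\nu ,$$
where the sums are again over powers of two. Also $N(W^{(m_0)})\le C$, so $N(W+W^{(m_0)})\le C$. By Cauchy–Schwarz,
$$\mathbb E\Delta(W)\le\mathbb E\Delta(W^{(m_0)})+2N(W-W^{(m_0)})\,N(W+W^{(m_0)})\le Cr_\nu .$$
The least squares bounds follow from (15), which does not use independence. ∎
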